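\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\GSBD}{\mathrm{GSBD}}
\newcommand{\av}[1]{\langle #1\rangle}
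\DeclareMathOperator{\dist}{dist}

\title[Frame-indifferent approximation of the Griffith energy]{De Giorgi's nonlocal approximation of the Griffith energy:\\ the frame-indifferent case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almi, Davoli, Kubin, and Tasso approximated a Griffith functional by nonlocal energies of De Giorgi type in which the elongation of each bond is linearized beforehand. We remove this linearization, in every dimension and for general kernels and potentials. Let $\eps$ be the interaction range and $\delta$ the size of the displacements. Compactness in GSBD modulo piecewise rigid motions holds exactly when $\delta/\sqrt\eps$ is bounded, and the $\Gamma$-limit is the Griffith functional exactly when $\lim\delta/\sqrt\eps$ does not exceed a positive and finite threshold. The proof rests on an almost-monotonicity formula across scales. We also reach arbitrary elasticity tensors, and we linearize the local frame-indifferent Griffith energy in every dimension, without second-gradient terms.
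\end{abstract}

\maketitle

\section{Introduction}

De Giorgi conjectured, and Gobbino proved in \cite{Gob}, that the Mumford--Shah functional is the $\Gamma$-limit of double integrals of truncated difference quotients. Other integrands were treated in \cite{GM}, and a representation theory for energies which control the whole difference quotient has recently been given in \cite{BDSTV}. In an elastic body much less is controlled, since a bond between two material points stores energy only when its length changes.

The result closest to ours is due to Almi, Davoli, Kubin, and Tasso \cite{ADKT}. Let $\Om\subset\R^n$ be open, $n\ge2$, and write $D_tu(x,\xi):=(u(x+t\xi)-u(x))/t$. They considered
\begin{equation}\label{e:ADKT}
\frac1\eps\int_{\R^n}\int_{\Om\cap(\Om-\eps\xi)}\arctan\big(\eps\,(D_\eps u\cdot\xi)^2\big)\,e^{-|\xi|^2}\de x\de\xi .
\end{equation}
For versions of \eqref{e:ADKT} localized on disjoint balls, they proved that sequences with bounded energy converge, up to subsequences, outside a set $A$ of finite perimeter on which they diverge. They also showed that the $\Gamma$-limit is a Griffith functional on the space $\GSBD$ of \cite{DM}. Related results for uniformly bounded displacements are found in \cite{Lip}. Three restrictions remain. The quantity $D_\eps u\cdot\xi$ is only the linearized elongation of a bond, although a broken body may undergo large rotations. No information is obtained inside $A$. Finally, \eqref{e:ADKT} fixes the ratio of the Lam\'e constants, and the general case is left open in \cite{ADKT}.

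In this paper we remove these restrictions, of which the first is by far the most serious. For $\delta\ge0$ we attach to a measurable $u\colon\Om\to\R^n$ the deformation $y=\mathrm{id}+\delta u$ and the bond strain
\[
S^\delta_tu:=D_tu\cdot\xi+\tfrac\delta2|D_tu|^2,\qquad\text{so that}\qquad 2\delta\,S^\delta_tu=|D_ty|^2-|\xi|^2 .
\]
We study the functionals
\begin{equation}\label{e:F}
\F_{\eps,\delta}(u,\Om):=\frac1\eps\int_{\R^n}\int_{\Om\cap(\Om-\eps\xi)}f\big(\eps\,(S^\delta_\eps u)^2\big)\,\rho(\xi)\de x\de\xi .
\end{equation}
Here $f\colon[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, with $f(0)=0$, $0<f'(0)<\infty$, and $f_\infty:=\sup f<\infty$. The kernel $\rho\ge0$ is measurable, with $0<\int(|\xi|+|\xi|^4)\rho\de\xi<\infty$. It need not be radial, nor positive near the origin. The moment condition only says that the densities
\[
\varphi(A):=f'(0)\int_{\R^n}(A\xi\cdot\xi)^2\rho\de\xi,\qquad \beta(\nu):=f_\infty\int_{\R^n}|\xi\cdot\nu|\,\rho\de\xi
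\]
are finite and nonzero. The expected limit is
\[
\F(u,\Om):=\int_\Om\varphi(e(u))\de x+\int_{J_u}\beta(\nu_u)\de\Hn\quad\text{for }u\in\GSBD^2(\Om),
\]
extended by $+\infty$ to all measurable maps. The energy \eqref{e:ADKT} is an instance of \eqref{e:F} with $\delta=0$. For $\delta>0$, \eqref{e:F} is a frame-indifferent bond-based peridynamic energy, whose bonds break at strains of order $\delta/\sqrt\eps$. It vanishes on the set of rigid displacements
\[
\RR_\delta:=\{a(x)=Ax+c:\ A+A^\top+\delta A^\top A=0\},
\]
and it is unchanged when $u$ is replaced by $u\ominus a:=(I+\delta\nabla a)^\top(u-a)$, $a\in\RR_\delta$. Note that $I+\delta\nabla a\in O(n)$. We impose no constraint on the orientation.

\begin{theorem}[Compactness and closure]\label{t:comp}
There is a nonincreasing function $\vartheta\colon[0,\infty)\to(0,1]$, depending only on $n,f,\rho$ and satisfying $\vartheta(0)=\vartheta(0^+)=1$, with the following property. Let $\Om$ be open, let $\eps_k\to0$ and $\delta_k\ge0$, and assume
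\[
\kappa:=\limsup_{k\to\infty}\frac{\delta_k}{\sqrt{\eps_k}}<\infty,\qquad \sup_k\F_{\eps_k,\delta_k}(u_k,\Om)<\infty .
\]
Then, along a subsequence, there exist a Caccioppoli partition $\PP=(P_i)$ of $\Om$, maps $a^i_k\in\RR_{\delta_k}$, and $u\in\GSBD^2(\Om)$ such that
\begin{equation}\label{e:conv}
u_k\ominus a^i_k\to u\ \text{ a.e. in }P_i,\qquad |u_k-a^i_k|\to\infty\ \text{ a.e. in }\Om\setminus P_i,
\end{equation}
and, for every open $U\subset\Om$,
\begin{equation}\label{e:lsc}
\liminf_{k\to\infty}\F_{\eps_k,\delta_k}(u_k,U)\ge\int_U\varphi(e(u))\de x+\vartheta(\kappa)\int_{U\cap(J_u\cup\partial^*\PP)}\beta(\nu)\de\Hn .
\end{equation}
The condition $\kappa<\infty$ is necessary. If $\Om$ is bounded, $\delta_k\to0$, and $\delta_k/\sqrt{\eps_k}\to\infty$, then some sequence with vanishing energy converges in measure to a map outside $\GSBD(\Om)$.
\end{theorem}

For $\delta_k=0$ this refines \cite[Theorem 1.1]{ADKT}: the set $A$ is the union of the pieces for which $a^i_k$ is unbounded, and \eqref{e:lsc} also accounts for the energy inside $A$ (see Remark \ref{r:ADKT}). The form of \eqref{e:conv} is borrowed from the results for local energies in \cite{F17,CC23}.

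The slicing method of \cite{Gob,ADKT} uses that $D_{2t}u\cdot\xi$ is the mean of two values of $D_tu\cdot\xi$, so that the energy does not increase when $\eps$ is doubled \cite[Lemma 5.3]{Gob}. This fails for every $\delta>0$, because a chain of bonds can be shortened at no cost by buckling. To our knowledge, the available linearization results avoid this difficulty. Those of \cite{MS,Sco} keep the interaction range fixed. The one of \cite{FS}, for a planar lattice with $\delta=\sqrt\eps$, assumes an $L^2$ bound on the full discrete gradient away from the broken cells.

We show that buckling cannot take place in many directions at once. A map which almost preserves the distances of a set of pairs of positive measure is close to an isometry on a set of positive measure, with polynomial bounds. As a consequence, two consecutive unbroken bonds are almost aligned, apart from a small set of exceptions, even where most bonds are broken. Doubling the scale $t$ then increases the energy at most by a factor $1+C(\delta/\sqrt t)^\alpha$, and these factors have a finite product over the dyadic scales $t\ge\eps$. This moves the problem to a fixed scale, where linearization is immediate. To recognize the limit as a $\GSBD$ map we use the characterization of Chambolle and Crismale \cite{CC25}; see also \cite[Theorem 3.1]{ADKT}.

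For $\kappa>0$ a new phenomenon appears. The body may be folded along a hyperplane, and two parallel folds at distance of order $\delta$ imitate a compressive crack. Since folds reverse the orientation, they must come in pairs, and this allows us to remove the factor $\vartheta(\kappa)$ from the $\Gamma$-limit in a whole interval of values of $\kappa$.

\begin{theorem}[$\Gamma$-convergence]\label{t:gamma}
There exists $\kappa_*=\kappa_*(n,f,\rho)\in(0,\infty)$ with the following property. Let $\Om$ be a bounded Lipschitz open set, and let $\delta_\eps\ge0$ satisfy $\delta_\eps\to0$ and $\delta_\eps/\sqrt\eps\to\kappa\in[0,\infty]$. Then $\F_{\eps,\delta_\eps}(\cdot,\Om)$ $\Gamma$-converges to $\F(\cdot,\Om)$ with respect to convergence in measure if and only if $\kappa\le\kappa_*$.
\end{theorem}

The regularity of $\Om$ enters only in the upper bound, and some is needed already in the scalar case \cite[Remark 7.1]{Gob}. To reach other elastic constants, \cite{ADKT} suggests adding discrete-divergence terms as in \cite{AFG,CSS}. We use a term of this kind, truncated so that it carries no surface energy. Fix a bounded set $V$ of positive measure with $\inf_V\rho>0$. Let $\bar S_\eps$ be the truncation of $S^\delta_\eps u$ at the levels $\pm\eps^{-1/4}$, set to zero if $x+\eps\xi\notin\Om$. Let $\mathcal E_\eps u(x)$ be the symmetric matrix $A$ minimizing $\int_V|\bar S_\eps(x,\xi)-A\xi\cdot\xi|^2\de\xi$.

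\begin{theorem}[General elasticity tensors]\label{t:tensor}
In the setting of Theorem \ref{t:gamma}, let $\kappa\le\kappa_*$ and let $Q\ge\varphi$ be a quadratic form on symmetric matrices. Then $\F_{\eps,\delta_\eps}(u,\Om)+\int_\Om(Q-\varphi)(\mathcal E_\eps u)\de x$ $\Gamma$-converges to the functional obtained from $\F$ by replacing $\varphi$ with $Q$.
\end{theorem}

Replacing $f(t)$ by $f(\lambda t)$ multiplies $\varphi$ by $\lambda$ and does not change $\beta$. Hence every positive definite $Q$ is obtained, for instance with $\delta_\eps=0$.

\medskip
\noindent{\bf The local model.} Our method applies to sharp cracks too. Let $W\colon\R^{n\times n}\to[0,\infty]$ be Borel and of class $C^2$ near $I$, with $W(I)=0$, $W(OF)=W(F)$ for $O\in SO(n)$, and $W\ge c\dist^2(\cdot,SO(n))$ for some $c>0$. Set $Q_W(A):=\frac12D^2W(I)[A,A]$ and
\[
\I_\delta(u,\Om):=\frac1{\delta^2}\int_\Om W(I+\delta\nabla u)\de x+\Hn(J_u)\quad\text{for }u\in\mathrm{GSBV}(\Om;\R^n),
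\]
with the value $+\infty$ otherwise. Without cracks, the limit $\delta\to0$ was found in \cite{DNP}. With cracks it was known, as far as we are aware, only for $n=2$ \cite{F17} or after adding a second-gradient term \cite{F20}.

\begin{theorem}[Linearization in every dimension]\label{t:local}
Let $\Om$ be bounded and open, $\delta_k\to0^+$, and $\sup_k\I_{\delta_k}(u_k,\Om)<\infty$. Then \eqref{e:conv} holds along a subsequence, for a Caccioppoli partition $\PP$, some $u\in\GSBD^2(\Om)$, and maps $a^i_k$ with $I+\delta_k\nabla a^i_k\in SO(n)$. Moreover,
\[
\liminf_{k\to\infty}\I_{\delta_k}(u_k,\Om)\ge\int_\Om Q_W(e(u))\de x+\Hn(J_u\cup\partial^*\PP).
\]
If $\Om$ is Lipschitz, then $\I_\delta$ $\Gamma$-converges in measure to the functional equal to $\int_\Om Q_W(e(u))\de x+\Hn(J_u)$ on $\GSBD^2(\Om)$ and to $+\infty$ elsewhere.
\end{theorem}

\noindent{\bf Organization of the paper.} Section \ref{s:def} contains the notation and the results that we quote. The rigidity estimates are proved in Section \ref{s:rig}, and Theorem \ref{t:comp} in Section \ref{s:comp}. Section \ref{s:gamma} contains the proofs of Theorems \ref{t:gamma}--\ref{t:local}.

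\medskip
\noindent{\bf Outlook.} We do not compute $\kappa_*$. We expect it to be the largest $\kappa$ for which an optimal fold costs at least half as much as a crack, for every normal. We also do not identify the $\Gamma$-limit for $\kappa_*<\kappa<\infty$, whose surface density should depend on the direction of the jump.

\section{Definitions and notation}\label{s:def}

We write $|X|$ for the Lebesgue measure in any dimension, $s\wedge t:=\min\{s,t\}$, and $U^s:=U+B_s$, where $B_s=B_s(0)$. Maps are identified with Borel representatives, extended to $\R^n$. Convergence in measure is meant locally. The space $\GSBD^2(\Om)$ consists of the maps which belong to $\GSBD(U)$ for all bounded open $U\subset\Om$ and satisfy $e(u)\in L^2(\Om)$, $\Hn(J_u)<\infty$. A partition $\PP=(P_i)$ of $\Om$ is Caccioppoli if the perimeters of the $P_i$ in $\Om$ have finite sum \cite[Section 4.4]{AFP}. We set $\partial^*\PP:=\Om\cap\bigcup_i\partial^*P_i$, and $\nu$ denotes the normal to a rectifiable set.

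For $a\in\RR_\delta$, $\tau,r>0$, and $v(z):=r^{-1/2}u(x_0+rz)$, direct computations give
\begin{gather}
S^\delta_t(u\ominus a)=S^\delta_tu,\qquad S^{\delta/\tau}_t(\tau u)=\tau S^\delta_tu,\label{e:inv}\\
S^{\delta/\sqrt r}_{t/r}v(z,\xi)=\sqrt r\,S^\delta_tu(x_0+rz,\xi),\qquad \F_{\eps/r,\delta/\sqrt r}(v,U)=r^{1-n}\F_{\eps,\delta}(u,x_0+rU).\label{e:scal}
\end{gather}
The maps $u\mapsto\tau u$ and $u\mapsto v$ send $\RR_\delta$ onto $\RR_{\delta/\tau}$ and $\RR_{\delta/\sqrt r}$, respectively.

Since $S^\delta_tu(x+t\xi,-\xi)=S^\delta_tu(x,\xi)$, we may assume that $\rho$ is even. For integers $R$ so large that $\rho_R:=(\rho\wedge R)\one_{B_R}$ is nonzero, we put
\[
\beta_R(\nu):=\int|\xi\cdot\nu|\rho_R\de\xi,\qquad \av g_U:=\int_U\int_{\R^n}g(x,\xi)\rho_R(\xi)\de\xi\de x .
\]
Then $f_\infty\beta_R\nearrow\beta$ uniformly on $\mathbb S^{n-1}$. The \emph{energy measure} of $u$ in $\Om$ is the measure on $\Om$ with density $\eps^{-1}\int f(\eps(S^\delta_\eps u)^2)\one_\Om(x+\eps\xi)\rho\de\xi$. Its mass is $\F_{\eps,\delta}(u,\Om)$.

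We shall use the Remez inequality of \cite{BG}: if $p$ is a polynomial of degree at most $m$, $K\subset\R^d$ is a convex body, and $X\subset K$ has positive measure, then
\begin{equation}\label{e:remez}
\sup_K|p|\le\big(4d|K|/|X|\big)^m\sup_X|p| .
\end{equation}
In particular, affine maps whose norms diverge also diverge in measure.

For a scalar function $v$, $\xi\neq0$, and $z\in\Pi^\xi:=\xi^\perp$, let $v^\xi_z(s):=v(z+s\xi)$ on $U^\xi_z:=\{s:z+s\xi\in U\}$. We set
\[
\MS^\xi(v,U):=|\xi|\int_{\Pi^\xi}\Big(\int_{U^\xi_z}|\nabla v^\xi_z|^2\de s+\mathcal H^0(J_{v^\xi_z})\Big)\de\Hn(z)
\]
if almost all slices are in $\mathrm{SBV}_{loc}$, and $\MS^\xi(v,U):=\infty$ otherwise. For $v\in\mathrm{SBV}(U)$ we have $\MS^\xi(v,U)\ge\int_{J_v}|\xi\cdot\nu|\de\Hn$. For $u\in\GSBD(U)$ and a.e.\ $\xi$, by \cite[Theorems 8.1 and 9.1]{DM},
\begin{equation}\label{e:slice}
\MS^\xi(u\cdot\xi,U)=\int_U(e(u)\xi\cdot\xi)^2\de x+\int_{J_u}|\xi\cdot\nu|\de\Hn,
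\end{equation}
and $D_tu\cdot\xi\to e(u)\xi\cdot\xi$ in measure as $t\to0$.

The next statement is Gobbino's one-dimensional lower bound (\cite[Theorem 3.4 and Section 7]{Gob}; see also \cite[Chapter 5]{Bra}), applied to the truncated slices and integrated by Fatou's lemma.

\begin{theorem}\label{t:gob}
Let $U$ be open, $\xi\ne0$, $t_j\to0^+$, and let $v_j\to v$ in measure in $U$ be real-valued. Then $\liminf_j\int_U|D_{t_j}v_j(x,\xi)|^2\wedge t_j^{-1}\de x\ge\MS^\xi(v,U)$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 2 and Remark 1]{CC25}}]\label{t:CC}
Let $B$ be a ball, $u\colon B\to\R^n$ measurable, and $\xi_1,\dots,\xi_n$ a basis of $\R^n$. If $\MS^\xi(u\cdot\xi,B)<\infty$ for $\xi=\frac12(\xi_i+\xi_j)$, $1\le i\le j\le n$, then $u\in\GSBD^2(B)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{CC19}}]\label{t:dens}
Let $\Om$ be bounded and Lipschitz, and $u\in\GSBD^2(\Om)$. There are $u_j\in\mathrm{SBV}(\Om;\R^n)$ with $\nabla u_j\in L^\infty$ such that $u_j\to u$ in measure, $e(u_j)\to e(u)$ in $L^2$, and $\Hn(J_{u_j}\triangle J_u)\to0$.
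\end{theorem}

\section{Structure of maps preserving many distances}\label{s:rig}

In this section we work at unit scale. We fix $u\colon\R^n\to\R^n$ and $\delta\ge0$, and put $y:=\mathrm{id}+\delta u$ and
\[
\sigma(x,z):=(u(x)-u(z))\cdot(x-z)+\tfrac\delta2|u(x)-u(z)|^2 .
\]
Thus $\sigma(x,x+t\xi)=t^2S^\delta_tu(x,\xi)$. \emph{All constants are independent of $u$ and $\delta$.} In the first three lemmas they depend only on $n$ and on the radius of a fixed ball $B$ centred at $0$. Let $\Sigma:=\{(x,z)\in B\times B:|\sigma(x,z)|\le1\}$. For $(x,z)\in\Sigma$ we have
\begin{equation}\label{e:triv}
\big||y(x)-y(z)|^2-|x-z|^2\big|\le2\delta,\qquad |u(x)-u(z)|\le C(1+1/\delta).
\end{equation}

\begin{lemma}\label{l:tri}
Let $x\in B$, $t>0$, $a\in\RR_\delta$, and $Z:=\{z\in B:|u(z)-a(z)|\le t,\ |\sigma(x,z)|\le t\}$. Then $|Z|\,|u(x)-a(x)|\le Ct$.
\end{lemma}

\begin{proof}
By \eqref{e:inv} we may assume $a=0$ and $t=1$. If $\delta\ge1$ and $Z\neq\emptyset$, then $|u(x)|\le C$ by \eqref{e:triv}. If $\delta\le1$, we use the identity
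\[
u(x)\cdot(x-z)+\tfrac\delta2|u(x)|^2=\sigma(x,z)+u(z)\cdot(y(x)-y(z))+\tfrac\delta2|u(z)|^2 .
\]
By \eqref{e:triv} the right-hand side is bounded by $C$ for $z\in Z$. Hence $Z$ lies in a slab of width $C/|u(x)|$.
\end{proof}

The proof of the next lemma starts with the counting argument of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}.

\begin{lemma}\label{l:dense}
There is $N\ge1$ with the following property. If $0<\gamma\le\frac12$, $Y\subset B$, and $|\Sigma\cap(Y\times Y)|\ge\gamma$, then there exist $X\subset Y$ and $a\in\RR_\delta$ with $|X|\ge\gamma^N$ and $|u-a|\le\gamma^{-N}$ on $X$.
\end{lemma}

\begin{proof}
We denote by $K$ quantities of the form $\gamma^{-N}$, where $N=N(n,B)$ may change from line to line. For $\mathbf z=(z_0,\dots,z_n)\in Y^{n+1}$ let $X(\mathbf z):=\{x\in Y:(x,z_j)\in\Sigma\text{ for all }j\}$. By Fubini's theorem and Jensen's inequality,
\[
\int_{Y^{n+1}}|X(\mathbf z)|\de\mathbf z=\int_Y|\{z\in Y:(x,z)\in\Sigma\}|^{n+1}\de x\ge c\gamma^{n+1}.
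\]
So $|X(\mathbf z)|\ge1/K$ on a set of measure at least $1/K$. By \eqref{e:remez} for the polynomial $\det(z_1-z_0,\dots,z_n-z_0)$, this set contains some $\mathbf z$ with $|\det(z_j-z_0)_j|\ge1/K$. Put $X:=X(\mathbf z)$. For the same reason there are $x_0,\dots,x_n\in X$ with $|\det(x_i-x_0)_i|\ge1/K$. Let $\Delta\ge1/K$ be the modulus of the product of the two determinants, and let $c_0=c_0(n,B)>0$ be small.

If $\delta\ge c_0\Delta$, then \eqref{e:triv} gives $|u-u(z_0)|\le K$ on $X$, and we take $a\equiv u(z_0)$.

Let $\delta<c_0\Delta\le1$. All pairs $(x_i,z_j)$ are in $\Sigma$. By \eqref{e:triv}, the vectors $y(x_i)-y(x_0)$ and $y(z_j)-y(z_0)$ are bounded by $C$ and, by polarization,
\[
\big|(y(x_i)-y(x_0))\cdot(y(z_j)-y(z_0))-(x_i-x_0)\cdot(z_j-z_0)\big|\le4\delta .
\]
Taking determinants, we find that the matrix with rows $y(z_j)-y(z_0)$ has an inverse bounded by $K$. With $q(x):=u(x)\cdot x+\frac\delta2|u(x)|^2$ we have
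\[
\sigma(x,z)=q(x)+q(z)-u(x)\cdot y(z)-x\cdot u(z).
\]
Subtracting $\sigma(x,z_j)$ from $\sigma(x,z_0)$, we see that on $X$ each function $u(x)\cdot(y(z_j)-y(z_0))$ differs from an affine one by at most $2$. Hence $|u-\ell|\le K$ on $X$ for an affine map $\ell(x)=Lx+\ell(0)$. The quadratic polynomial
\begin{align*}
p(x)&:=(\ell(x)-u(z_0))\cdot(x-z_0)+\tfrac\delta2|\ell(x)-u(z_0)|^2\\
&\phantom{:}=\sigma(x,z_0)+(\ell-u)(x)\cdot(y(x)-y(z_0))+\tfrac\delta2|(\ell-u)(x)|^2
\end{align*}
is bounded by $K$ on $X$, hence on $B$ by \eqref{e:remez}. Thus its Hessian $H:=L+L^\top+\delta L^\top L$ satisfies $|H|\le K$. If $\delta=0$, let $A$ be the skew part of $L$. If $\delta>0$, let $I+\delta A$ be an orthogonal factor in the polar decomposition of $I+\delta L$, so that $\delta|L-A|=|\sqrt{I+\delta H}-I|\le\delta|H|$. In both cases $|L-A|\le K$, and $a(x):=Ax+\ell(0)$ has the required properties.
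\end{proof}

Let $\TT$ be the set of $(x,\xi)$ such that both $(x,x+\xi)$ and $(x+\xi,x+2\xi)$ belong to $\Sigma$. We set $\Delta^2u(x,\xi):=u(x+2\xi)-2u(x+\xi)+u(x)$ and $\TT_\Lambda:=\TT\cap\{|\Delta^2u|>4\Lambda\}$.

\begin{lemma}\label{l:straight}
There is $\alpha_0\in(0,1)$ such that $|\TT_\Lambda|\le C\Lambda^{-\alpha_0}$ for all $\Lambda\ge1$.
\end{lemma}

\begin{proof}
Fix $\gamma\le\frac12$. We apply Lemma \ref{l:dense} to $Y=B$, remove the resulting set from $Y$, and repeat as long as possible. We obtain disjoint sets $X_1,\dots,X_m$, with $m\le C\gamma^{-N}$, and maps $a_i\in\RR_\delta$. The remainder $Y$ satisfies $|\Sigma\cap(Y\times Y)|<\gamma$. For $l=0,1,2$ put $t_l:=\gamma^{-N-l(N+1)}$ and $Z_i^l:=B\cap\{|u-a_i|\le t_l\}$, so that $X_i\subset Z^0_i$. By Lemma \ref{l:tri},
\[
\sum_{i=1}^m\sum_{l=0}^1\big|\Sigma\cap\big((B\setminus Z_i^{l+1})\times Z_i^l\big)\big|\le Cm\gamma^{N+1}\le C\gamma .
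\]
Discard from $\TT$ all $(x,\xi)$ for which one of the two pairs, taken in either order, lies in one of these sets or in $Y\times Y$. We have discarded a set of measure at most $C\gamma$. For a remaining $(x,\xi)$, one of the points $x,x+\xi,x+2\xi$ lies in some $X_i$, and then all three lie in $Z^2_i$. As $a_i$ is affine, $|\Delta^2u|\le4t_2$. The claim follows with $\alpha_0:=1/(3N+2)$.
\end{proof}

We next prove a rigidity inequality with truncated integrands. For untruncated estimates based on mutual distances see \cite{Kohn,Sco}, and for a local linear analogue see \cite{CCF}.

\begin{proposition}\label{p:rig}
Let $R\ge1$, and let $V=-V\subset B_R$ have positive measure. There exist $R'$ and $C$, depending on $n,R,V$, such that
\[
\min_{a\in\RR_\delta}\int_{B_R}|u-a|^2\wedge1\de x\le CE,\qquad E:=\int_{B_{R'}}\int_V\sigma(x,x+\xi)^2\wedge1\de\xi\de x .
\]
\end{proposition}

\begin{proof}
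The minimum exists, since the integral is continuous in $a$, is at most $|B_R|$, and tends to $|B_R|$ as $a\to\infty$. The function $\one_V*\one_V$ is continuous and positive at $0$. So there is $m$ such that the $m$-fold convolution of $\one_V$ is bounded away from zero on $B_{3R}$. We take $R':=(m+2)R$.

Let $t^2>2E/(|B_R||V|)$. It suffices to bound the minimum by $Ct^2$, and we may assume $t<1$. By Chebyshev's inequality, $|\sigma(x,x+\xi)|\le t$ on half of $B_R\times V$. Lemma \ref{l:dense}, applied in $B_{2R}$ to $u/t$ with parameter $\delta t$, gives $a\in\RR_\delta$ and $X\subset B_{2R}$ with $|X|\ge c$ and $|u-a|\le Ct$ on $X$. Put $w:=|u-a|^2\wedge1$.

If $x\in B_{R'}$ and $Z\subset B_{R'}$ satisfies $|Z|\ge\gamma$, then
\begin{equation}\label{e:prop}
w(x)\le C_\gamma\int_Z\big(w(z)+\sigma(x,z)^2\wedge1\big)\de z .
\end{equation}
Indeed, let $s^2$ be larger than $2/\gamma$ times the integral. If $s\ge1$, then $w(x)\le s^2$. If $s<1$, then $|u(z)-a(z)|\le s$ and $|\sigma(x,z)|\le s$ on a subset of $Z$ of measure at least $\gamma/2$, and Lemma \ref{l:tri} gives $w(x)\le C_\gamma s^2$.

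Define $\phi_0:=\one_X$ and $\phi_{j+1}(x):=|V|^{-1}\int_V\phi_j(x+\xi)\de\xi$. Then $0\le\phi_j\le1$, and $\phi_m\ge c_1$ on $B_R$ for some $c_1=c_1(n,R,V)\in(0,1]$. The sets $Z_j:=\{\phi_j\ge c_12^{j-m}\}\subset B_{R'}$, $0\le j\le m$, satisfy $Z_0=X$, $Z_m\supset B_R$, and
\[
|(x+V)\cap Z_j|\ge c_12^{j-m}|V|\qquad\text{for }x\in Z_{j+1}.
\]
By \eqref{e:prop} with $Z=(x+V)\cap Z_j$ we get $\int_{Z_{j+1}}w\le C\int_{Z_j}w+CE$. After $m$ steps, $\int_{B_R}w\le Ct^2$.
\end{proof}

The following estimate is the core of the paper. It requires no smallness of $E$.

\begin{proposition}\label{p:buckle}
Let $R$ and $V$ be as in Proposition \ref{p:rig}, let $B=B_{3R}$, and let $E$ be the quantity given by that proposition for the radius $3R$. There exist $\alpha\in(0,1)$ and $C$, depending on $n,R,V$, such that
\[
\int_\TT\big(\delta|\Delta^2u|^2\big)\wedge1\de x\de\xi\le C\,\omega(\delta)\,E,\qquad\omega(\delta):=\delta^\alpha+\delta .
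\]
\end{proposition}

\begin{proof}
Choose $a\in\RR_\delta$ with $\int_B|u-a|^2\wedge1\le CE$. As $\Delta^2a=0$, we have $\int_\TT|\Delta^2u|^2\wedge1\le CE$, which settles the case $\delta\ge1$.

Let $0<\delta<1$ and $\Lambda\ge1$. The set $B\cap\{|u-a|>1\}$ has measure at most $CE$. If $|u(x)-a(x)|>\Lambda$, Lemma \ref{l:tri} therefore gives $|\{z:(x,z)\in\Sigma\}|\le C(\Lambda^{-1}+E)$. Hence the pairs of $\Sigma$ with an endpoint in $\{|u-a|>\Lambda\}$ have measure at most $CE(\Lambda^{-1}+E)$. Every element of $\TT_\Lambda$ involves such a pair. Together with Lemma \ref{l:straight}, this yields
\[
|\TT_\Lambda|\le CE\Lambda^{-1}+C\big(E^2\wedge\Lambda^{-\alpha_0}\big)\le CE\Lambda^{-\alpha_0/2}.
\]
On $\TT\setminus\TT_\Lambda$ we have $|\Delta^2u|^2\le16\Lambda^2(|\Delta^2u|^2\wedge1)$. The integral is thus at most $CE(\Lambda^{-\alpha_0/2}+\delta\Lambda^2)$. We take $\Lambda=\delta^{-1/4}$ and $\alpha=\alpha_0/8$.
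\end{proof}

\section{Proof of Theorem \ref{t:comp}}\label{s:comp}

We first compare the energies at different scales, and then prove the theorem.

\subsection{Preliminary results}

Fix $R$. We use Section \ref{s:rig} with $V=\{\rho_R\ge c\}$, where $c>0$ is such that $|V|>0$. Given $u$ and $\delta$, we write $S_t=S^\delta_tu$, we let $\hat S_t$ be the truncation of $S_t$ at the levels $\pm t^{-1/2}$, and we put $G_t:=\hat S_t^2=S_t^2\wedge t^{-1}$. For a quantity $g_t$ at scale $t$ we write $g_t^+(x,\xi):=g_t(x+t\xi,\xi)$. Finally,
\[
N_t:=\frac1t\Big(\big(\delta\sqrt t\,|(D_tu)^+-D_tu|^2\big)\wedge1\Big)\quad\text{if }|S_t|,|S_t^+|\le t^{-1/2},\qquad N_t:=0\quad\text{otherwise}.
\]

\begin{proposition}[Almost monotonicity]\label{p:mono}
For every $t>0$ and every open set $U$,
\begin{gather}
G_{2t}\le\tfrac12(G_t+G_t^++N_t),\label{e:m1}\\
\big|\hat S_{2t}-\tfrac12(\hat S_t+\hat S_t^+)\big|\le8\sqrt t\,(G_t+G_t^++N_t),\label{e:m2}\\
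\av{N_t}_U\le C\omega(\delta/\sqrt t)\av{G_t}_{U^{Ct}},\label{e:m3}
\end{gather}
where $C$ depends only on $n$ and $\rho_R$. If $t=2^l\eps$ for an integer $l\ge0$, then
\begin{equation}\label{e:m4}
\av{G_t}_U\le e^{C\omega(\delta/\sqrt\eps)}\av{G_\eps}_{U^{Ct}} .
\end{equation}
\end{proposition}

\begin{proof}
Since $D_{2t}u$ is the mean of $D_tu$ and $(D_tu)^+$,
\begin{equation}\label{e:id}
S_{2t}=\tfrac12(S_t+S_t^+)-\tfrac\delta8|(D_tu)^+-D_tu|^2 .
\end{equation}
If $|S_t|$ or $|S_t^+|$ exceeds $t^{-1/2}$, then \eqref{e:m1} holds because $G_{2t}\le1/(2t)$. Otherwise we use that $s\mapsto s^2\wedge1$ is $2$-Lipschitz with values in $[0,1]$, and get
\[
2tG_{2t}\le\tfrac t2(S_t+S_t^+)^2+tN_t\le t(G_t+G_t^++N_t).
\]
The left-hand side of \eqref{e:m2} is at most $2t^{-1/2}$. This proves \eqref{e:m2} if $|S_t|$ or $|S_t^+|$ exceeds $\frac12t^{-1/2}$. Otherwise the mean $\frac12(S_t+S_t^+)$ is not affected by any of the truncations, and \eqref{e:id} bounds the left-hand side by $2\sqrt tN_t$.

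By \eqref{e:scal}, Proposition \ref{p:buckle} for $t^{-1/2}u(x_0+t\,\cdot)$, with parameter $\delta/\sqrt t$, gives
\[
\av{N_t}_{B_t(x_0)}\le C\omega(\delta/\sqrt t)\av{G_t}_{B_{Ct}(x_0)} .
\]
Integrating over $x_0\in U^t$ we obtain \eqref{e:m3}. Hence $\av{G_{2t}}_U\le(1+C\omega(\delta/\sqrt t))\av{G_t}_{U^{Ct}}$. Iterating, and using $\sum_{l\ge0}\omega(2^{-l/2}s)\le C\omega(s)$, we get \eqref{e:m4}.
\end{proof}

For $t=2^l\eps$, let $\QQ_t$ be the family of cubes $t(z+[0,1)^n)$, $z\in\Z^n$. For $q\in\QQ_t$, let $3q$ be the concentric cube of side $3t$, and choose $a_q\in\RR_\delta$ attaining
\[
m_q:=\min_{a\in\RR_\delta}t^{-n}\int_{3q}\big(t^{-1}|u-a|^2\big)\wedge1\de x .
\]
We define the piecewise rigid map $\mathbf a_t:=a_q$ on $q$, and its \emph{orientation} $\chi_t:=\det(I+\delta\nabla a_q)\in\{\pm1\}$ on $q$.

\begin{lemma}\label{l:cubes}
Assume $\delta\le\bar\kappa\sqrt\eps$. There are $C,\theta>0$, depending on $n,\rho_R,\bar\kappa$, such that for $t=2^l\eps\le1$ and every open set $U$
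\begin{equation}\label{e:c1}
\sum_{q\in\QQ_t,\,q\cap U\ne\emptyset}t^nm_q+\int_U|u-\mathbf a_t|^2\wedge1\de x+|U\cap\{\chi_t\ne\chi_\eps\}|\le Ct\av{G_\eps}_{U^{Ct}} .
\end{equation}
Moreover, if $q\in\QQ_t$, $q'\in\QQ_t\cup\QQ_{2t}$, $q\subset3q'$, and $m_q+m_{q'}\le\theta$, then $a_q$ and $a_{q'}$ have the same orientation and
\begin{equation}\label{e:c2}
\sup_q|a_q-a_{q'}|^2\le Ct(m_q+m_{q'}).
\end{equation}
\end{lemma}

\begin{proof}
Proposition \ref{p:rig}, rescaled by \eqref{e:scal}, and \eqref{e:m4} give $t^nm_q\le Ct\av{G_\eps}_{q^{Ct}}$. This bounds the first two terms in \eqref{e:c1}. For $q,q'$ as in the statement, the mean of $(t^{-1}|a_q-a_{q'}|^2)\wedge1$ over $q$ is at most $C(m_q+m_{q'})$. If $\theta$ is small, Chebyshev's inequality and \eqref{e:remez} give \eqref{e:c2}. It follows that $\delta|\nabla a_q-\nabla a_{q'}|\le C\bar\kappa\sqrt\theta$, so the orientations agree for small $\theta$. Therefore $|U\cap\{\chi_s\ne\chi_{2s}\}|\le Cs\av{G_\eps}_{U^{Cs}}$, and we sum over $s=\eps,2\eps,\dots,t/2$.
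\end{proof}

\subsection{Proof of Theorem \ref{t:comp}}\label{s:proof}

The proof has six steps. Quantities such as $G_t$ and $\mathbf a_t$ refer to $u_k$ and $\delta_k$, and $U\Subset\Om$ denotes an arbitrary open set. Since $f(s)\ge c(s\wedge1)$, there is $M$, independent of $U$, with
\begin{equation}\label{e:M}
\limsup_{k\to\infty}\av{G_{\eps_k}}_U<M .
\end{equation}
Steps 1--4 use the energy bound only through \eqref{e:M}. After extracting a subsequence, there are integers $l_k$ with $2^{l_k}\eps_k\to h_0\in[\frac12,1]$. The letter $h$ will range in $\{2^{-j}h_0:j\ge1\}$, and for $h=2^{-j}h_0$ we write $h_k:=2^{l_k-j}\eps_k$, so that $h_k\to h$. By \eqref{e:m4}, if $h$ is small (depending on $U$) and $k$ is large, then
\begin{equation}\label{e:all}
\av{G_t}_U\le CM\qquad\text{for all }t=2^l\eps_k\le h_k .
\end{equation}

\noindent\textbf{Step 1: convergence.} For each $h$ and $z\in\Z^n$, consider the sequence in $k$ of the maps $a_q$ with $q=h_k(z+[0,1)^n)$. These are countably many sequences. By a diagonal argument, we may assume that $I+\delta_k\nabla a_q$ converges for each of them, and that the difference of any two either converges or diverges in norm. Call two sequences equivalent in the first case, and choose one representative $(a^i_k)_k$ in each class $i$. Let $i_h(x)$ be the class attached to the cube $h(z+[0,1)^n)$ containing $x$.

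Endow $\R^n\cup\{\infty\}$ with the chordal metric. For fixed $i$ and $h$, the maps $\mathbf a_{h_k}-a^i_k$ converge in measure with values in this space. By \eqref{e:c1},
\begin{equation}\label{e:close}
\limsup_{k\to\infty}\Big(\int_U|u_k-\mathbf a_{h_k}|^2\wedge1\de x+|U\cap\{\chi_{h_k}\ne\chi_{\eps_k}\}|\Big)\le CMh
\end{equation}
for small $h$. So $u_k-a^i_k$ is a Cauchy sequence in measure. After a further extraction, $u_k\ominus a^i_k\to u^i$ a.e.\ for every $i$, where $u^i\colon\Om\to\R^n\cup\{\infty\}$. Put $P_i:=\{u^i\ne\infty\}$. These sets are essentially disjoint, because $a^i_k-a^{i'}_k$ diverges in measure for $i\ne i'$. For a.e.\ $x$ with $x\notin P_{i_h(x)}$ we have $|u_k(x)-\mathbf a_{h_k}(x)|\to\infty$. By \eqref{e:close}, such points of $U$ have measure at most $CMh$. Hence the $P_i$ cover almost all of $\Om$. We discard the negligible ones and set $u:=u^i$ on $P_i$. This gives \eqref{e:conv}.

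Let $s_i:=\lim_k\det(I+\delta_k\nabla a^i_k)$. Since $\chi_{h_k}\to s_{i_h}$ a.e., \eqref{e:close} also gives
\begin{equation}\label{e:orient}
\chi_{\eps_k}\to s_i\quad\text{in measure on }P_i .
\end{equation}
From now on the subsequence, $\PP$, and $u$ are fixed, while $R$ is arbitrary.

\smallskip
\noindent\textbf{Step 2: the limit at a fixed scale.} For small $h$, let $Y_h$ be the set of $(x,\xi)\in U\times B_R$ such that $x$ and $x+h\xi$ lie in different pieces. By \eqref{e:inv}, \eqref{e:conv}, and $\delta_k\to0$, we have $S_{h_k}\to D_hu\cdot\xi$ in measure outside $Y_h$.

On $Y_h$ we have $|S_{h_k}|\to\infty$ in measure. Indeed, fix $i$ and $t>0$. By Lemma \ref{l:tri} and \eqref{e:conv}, the set of $(x,\xi)\in(U\setminus P_i)\times B_R$ such that
\[
|u_k-a^i_k|(x+h_k\xi)\le t\quad\text{and}\quad h_k^2|S_{h_k}(x,\xi)|\le t
\]
has vanishing measure. On the set where $x+h\xi\in P_i$, the first quantity converges in measure to the finite limit $|u|(x+h\xi)$. As $t$ is arbitrary, the claim follows.

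Consequently, for $\lambda\in(0,1]$, we have in $L^1(U\times B_R)$
\begin{equation}\label{e:Glim}
\lambda S_{h_k}^2\wedge h_k^{-1}\to \Gamma^\lambda_h:=\begin{cases}\lambda(D_hu\cdot\xi)^2\wedge h^{-1}&\text{outside }Y_h,\\ h^{-1}&\text{on }Y_h.\end{cases}
\end{equation}
By \eqref{e:all}, $\av{\Gamma^1_h}_U\le CM$.

\smallskip
\noindent\textbf{Step 3: closure.} We have $2\Gamma^1_h\ge\sum_i|D_h\one_{P_i}|$. By Fatou's lemma and the lower semicontinuity of directional variations, $\sum_i|\partial_\xi\one_{P_i}|(\Om)<\infty$ for a.e.\ $\xi\in\{\rho_R>0\}$. Such vectors span $\R^n$, so $\PP$ is a Caccioppoli partition.

Let $v:=u+\sum_ic_i\one_{P_i}$, with arbitrary $c_i\in\R^n$. Then $\lambda(D_hv\cdot\xi)^2\wedge h^{-1}\le\Gamma^\lambda_h$. By Theorem \ref{t:gob} and Fatou's lemma, $\MS^\xi(v\cdot\xi,U)<\infty$ for $\xi$ in a set of positive measure. Near a density point, this set contains a basis together with all its midpoints. By Theorem \ref{t:CC}, $v\in\GSBD^2(B)$ for every ball $B\Subset\Om$. Now \eqref{e:slice} gives $\int_U|e(v)|^2\de x+\Hn(J_v\cap U)\le CM$ for all $U$, and so $v\in\GSBD^2(\Om)$. In particular, $u\in\GSBD^2(\Om)$.

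Choose distinct $c_i$ inductively, so that the sets $J_u\cap\{[u]=c_i-c_{i'}\}$ are $\Hn$-negligible. Then $J_v$ coincides with $J:=J_u\cup\partial^*\PP$ up to a negligible set. Theorem \ref{t:gob} and \eqref{e:slice}, applied to $\sqrt\lambda\,v$, yield
\begin{equation}\label{e:surf}
\liminf_{h\to0}\av{\Gamma^\lambda_h}_U\ge\int_{J\cap U}\beta_R(\nu)\de\Hn\qquad\text{for every }\lambda\in(0,1].
\end{equation}

\noindent\textbf{Step 4: convergence of the strains.} We claim that
\begin{equation}\label{e:weak}
\hat S_{\eps_k}\rightharpoonup e(u)\xi\cdot\xi\quad\text{and}\quad\bar S_{\eps_k}\rightharpoonup e(u)\xi\cdot\xi\qquad\text{in }L^2(U\times\R^n;\rho_R\de x\de\xi).
\end{equation}
Both sequences are bounded, and they differ on sets of vanishing measure. So it suffices to treat the first. Let $\phi\in C^1_c(U\times\R^n)$. For $t=2^l\eps_k<h_k$, a change of variables and \eqref{e:all} give $|\av{\phi(\hat S_t^+-\hat S_t)}_U|\le Ct$, where $C$ now depends also on $\phi$ and $M$. By \eqref{e:m2} and \eqref{e:m3}, $|\av{\phi(\hat S_{2t}-\hat S_t)}_U|\le C\sqrt t$. Summing,
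\[
|\av{\phi(\hat S_{h_k}-\hat S_{\eps_k})}_U|\le C\sqrt h .
\]
Since $\av{\one_{Y_h}}_U\le Ch$, the set $Y_h$ contributes at most $C\sqrt h$ to $\av{\phi\hat S_{h_k}}_U$. Outside $Y_h$, $\hat S_{h_k}$ converges as $k\to\infty$ to the truncation of $D_hu\cdot\xi$ at $\pm h^{-1/2}$. Extended by zero on $Y_h$, these limits are bounded in $L^2$ and converge in measure to $e(u)\xi\cdot\xi$ as $h\to0$. This proves \eqref{e:weak}.

\smallskip
\noindent\textbf{Step 5: the lower bound.} Let $\Om'\subset\Om$ be open, and let $\mu$ be any weak$^*$ cluster point of the energy measures of $u_k$ in $\Om'$. To prove \eqref{e:lsc}, it suffices to show that
\begin{equation}\label{e:mu}
\mu\ge\varphi(e(u))\mathcal L^n+\vartheta(\kappa)\beta(\nu)\Hn\res J\qquad\text{in }\Om'.
\end{equation}
The two terms are mutually singular, so we treat them separately. By inner regularity, it is enough to bound their values on each open set $U\Subset\Om'$ by $\mu(\overline U)$.

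As $f$ is nondecreasing, $\eps_k^{-1}f(\eps_kS_{\eps_k}^2)\ge(f'(0)-o(1))\bar S_{\eps_k}^2$. By \eqref{e:weak}, $\mu(\overline U)\ge f'(0)\av{(e(u)\xi\cdot\xi)^2}_U$, and we let $R\to\infty$.

For every $b\in(0,f_\infty)$ there is $\lambda=\lambda(b)\in(0,1]$ with $f(s)\ge b(\lambda s\wedge1)$. We apply \eqref{e:m4}, whose constant and modulus we now call $C_R$ and $\omega_R$, to $\sqrt\lambda\,u_k$ with parameter $\delta_k/\sqrt\lambda$ and $t=h_k$. By \eqref{e:Glim} and \eqref{e:surf},
\[
b\int_{J\cap U}\beta_R(\nu)\de\Hn\le e^{C_R\omega_R(\kappa/\sqrt\lambda)}\mu(\overline U).
\]
Thus \eqref{e:mu} holds with
\[
\vartheta(\kappa):=\sup_{R,b}\Big(e^{-C_R\omega_R(\kappa/\sqrt{\lambda(b)})}\min_{|\nu|=1}\frac{b\beta_R(\nu)}{\beta(\nu)}\Big).
\]
This function is positive, nonincreasing, and lower semicontinuous, and $\vartheta(0)=1$.

\smallskip
\noindent\textbf{Step 6: necessity of $\kappa<\infty$.} Let $\Om$ be bounded, and let $\psi\colon\R\to\R$ be a nondecreasing step function with $m$ jumps. For small $\delta>0$, replace each jump by an affine ramp of slope $2/\delta$, and call the result $\psi_\delta$. Then $u_\delta:=-\psi_\delta(x_n)e_n\to-\psi(x_n)e_n$ in measure as $\delta\to0$. The deformation $\mathrm{id}+\delta u_\delta$ is $1$-Lipschitz, and it is an isometry on each of the slabs cut out by $2m$ hyperplanes. So $S^\delta_\eps u_\delta$ vanishes on the bonds which cross none of these hyperplanes, and $|\delta S^\delta_\eps u_\delta|\le|\xi|^2/2$ on the others. Hence
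\begin{equation}\label{e:pleat}
\F_{\eps,\delta}(u_\delta,\Om)\le C_\Om\,m\,\varpi\Big(\frac\delta{\sqrt\eps}\Big),\qquad\varpi(\kappa):=\int|\xi|\,f\Big(\frac{|\xi|^4}{4\kappa^2}\Big)\rho\de\xi,
\end{equation}
and $\varpi(\kappa)\to0$ as $\kappa\to\infty$. If $\delta_k\to0$ and $\delta_k/\sqrt{\eps_k}\to\infty$, we let $m\to\infty$ slowly and $\psi$ tend to a Cantor staircase $\psi_\infty$, chosen so that $-\psi_\infty(x_n)e_n\notin\GSBD(\Om)$. This map is then a limit in measure of maps with vanishing energy. \qed

\begin{remark}\label{r:triv}
If $u_k\to u_0$ in measure, then each $a^i_k$ is bounded in measure on $P_i$, hence bounded. By \eqref{e:conv} there is only one piece. It has $s_i=1$, and $u_0-u\in\RR_0$. Thus \eqref{e:weak} and \eqref{e:mu} hold with $u_0$ in place of $u$, and $J=J_{u_0}$.
\end{remark}

\begin{remark}\label{r:ADKT}
A bound on the localized functionals $\F^p_\eps$ of \cite{ADKT} implies \eqref{e:M}, by H\"older's inequality and a covering of $U$ with $C(n)$ families of disjoint balls. So \eqref{e:conv} holds under their hypothesis. The corresponding lower bound follows by duality, applying \eqref{e:lsc} on balls with the kernels $\psi\rho$, where $\psi\ge0$ is bounded and $\|\psi\|_{L^{p'}(\rho)}\le1$.
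\end{remark}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence and linearization}\label{s:gamma}

\subsection{The sharp surface bound}\label{s:sharp}

Fix $\kappa_0>0$ with $\vartheta(\kappa_0)\ge\frac12$, and fix $R$. Given $u,\eps,\delta$, and $\lambda>0$, we charge half of the price of a broken bond for a change of orientation:
\[
\tilde G_t(x,\xi):=\begin{cases}1/(2t)&\text{if }\chi_\eps(x)\ne\chi_\eps(x+t\xi),\\ \lambda S_t^2\wedge t^{-1}&\text{otherwise.}\end{cases}
\]
Let $\tilde N_t$ be the function $N_t$ associated with $\sqrt\lambda\,u$ and $\delta/\sqrt\lambda$. Then
\begin{equation}\label{e:sub}
\tilde G_{2t}\le\tfrac12(\tilde G_t+\tilde G_t^++\tilde N_t).
\end{equation}
If $\chi_\eps$ has the same value at $x$, $x+t\xi$, $x+2t\xi$, this is \eqref{e:m1}. If it changes once, the left-hand side equals $1/(4t)$ and the right-hand side is at least $1/(4t)$. If it changes twice, the right-hand side is at least $1/(2t)$.

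\begin{lemma}\label{l:meso}
For every $\eta\in(0,1)$ and every integer $T\ge1$ there is $l_0$ with the following property. Let $0<\delta\le\kappa_0\sqrt\eps$, let $r=2^l\eps$ with $l\ge l_0$, and let $\lambda=\delta^2/(\eta^2r)$. For $x_0\in r\Z^n$ put $K:=x_0+r(-T,T)^n$ and $K':=x_0+r(-T-R-1,T+R+1)^n$. Then every $u$ satisfies
\[
f_\infty\av{\tilde G_r}_K\le(1+\eta)\F_{\eps,\delta}(u,K').
\]
\end{lemma}

\begin{proof}
By \eqref{e:scal} we may take $r=1$ and $x_0=0$. Note that then
\begin{equation}\label{e:lam}
\lambda S_1^2=(2\eta)^{-2}\big(|y(x+\xi)-y(x)|^2-|\xi|^2\big)^2 .
\end{equation}
Suppose that the inequality fails for $u_j$, $\eps_j\to0$, and $\delta_j\le\kappa_0\sqrt{\eps_j}$. Since $\tilde G_1\le1$, the energies $M_j:=\F_{\eps_j,\delta_j}(u_j,K')$ are bounded, and we may assume $M_j\to M_\infty$.

\smallskip
\noindent\textbf{Case 1: $M_\infty=0$.} Let $K'':=(-T-R,T+R)^n$, and let $h$ be a small power of $2$. By \eqref{e:c1}, for large $j$ all cubes $q\in\QQ_h$ meeting $K''$ have $m_q\le C_hM_j\le\theta/2$. Passing from a cube to its neighbours by \eqref{e:c2}, we see that $\chi_h$ equals a constant $s$ on $K''$, and that $|\mathbf a_h-a_j|^2\le C_hM_j$ on $K''$ for some $a_j\in\RR_{\delta_j}$. By \eqref{e:c1}, the function $w_j:=(\delta_j^2|u_j-a_j|^2)\wedge1+\one_{\{\chi_{\eps_j}\ne s\}}$ satisfies
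\[
\int_{K''}w_j\de x\le(Ch+C_h\delta_j^2)M_j .
\]
By \eqref{e:lam}, $\tilde G_1(x,\xi)\le C_\eta(w_j(x)+w_j(x+\xi))$ on $K\times B_R$. Choosing first $h$ small and then $j$ large, we get $f_\infty\av{\tilde G_1}_K\le M_j$, a contradiction.

\smallskip
\noindent\textbf{Case 2: $M_\infty>0$.} We apply Theorem \ref{t:comp} in $K'$, and obtain $P_i$, $a^i_j$, $s_i$. We may assume that \eqref{e:orient} holds a.e., and that the energy measures converge to $\mu$, with $\mu(K')\le M_\infty$. Let $y_j:=\mathrm{id}+\delta_ju_j$. The isometries $g^i_j:=\mathrm{id}+\delta_ja^i_j$ satisfy $y_j-g^i_j\to0$ a.e.\ in $P_i$. Along a subsequence, each difference $g^i_j-g^{i'}_j$ either converges to an affine map or diverges uniformly on $K'$. In both cases $|g^i_j-g^{i'}_j|\wedge1$ converges to a $2$-Lipschitz function $w_{ii'}$. Set
\[
d_{ii'}:=0\ \text{ if }w_{ii'}\equiv0,\qquad d_{ii'}:=\tfrac12\ \text{ if }s_i\ne s_{i'},\qquad d_{ii'}:=1\ \text{ otherwise}.
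\]
This is a pseudometric on the set of indices. By \eqref{e:lam}, $\limsup_j\tilde G_1(x,\xi)\le d_{ii'}$ for a.e.\ $(x,\xi)$ with $x\in P_i$ and $x+\xi\in P_{i'}$. Let $J_{ii'}:=K'\cap\partial^*P_i\cap\partial^*P_{i'}$. Fatou's lemma, the triangle inequality along almost every segment, and the area formula give
\[
\limsup_{j\to\infty}\av{\tilde G_1}_K\le\sum_{i<i'}d_{ii'}\int_{J_{ii'}}\beta_R(\nu)\de\Hn .
\]
The sets $J_{ii'}$, $i<i'$, are disjoint up to $\Hn$-negligible sets. We therefore reach the contradiction $(1+\eta)M_\infty\le M_\infty$ once we show that
\begin{equation}\label{e:dii}
\mu\ge f_\infty d_{ii'}\beta_R(\nu)\Hn\res J_{ii'} .
\end{equation}

If $d_{ii'}=\frac12$, this follows from \eqref{e:mu} and the choice of $\kappa_0$. Let $d_{ii'}=1$. Two distinct orthogonal matrices with the same determinant differ by a matrix of rank at least two. So $\{w_{ii'}=0\}$ is empty or lies in an affine subspace of dimension $n-2$. The functions $w_j:=|y_j-g^i_j|\wedge1$ converge a.e.\ to $w:=\sum_mw_{im}\one_{P_m}\in\mathrm{SBV}(K')$. Since $w=0$ on $P_i$, $\Hn$-almost all of $J_{ii'}$ is contained in $J_w$.

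Let $0<b<f_\infty$ and $|\xi|\le R$. If $f(\eps_jS_{\eps_j}^2)<b$, then $|D_{\eps_j}y_j|^2=|\xi|^2+2\delta_jS_{\eps_j}\le C_b$, and so $|D_{\eps_j}w_j|\le C_b$. Thus, for every $\tau>0$,
\[
b\big(\tau|D_{\eps_j}w_j|^2\wedge\eps_j^{-1}\big)\le\eps_j^{-1}f(\eps_jS_{\eps_j}^2)+C_b\tau .
\]
Theorem \ref{t:gob} for $\sqrt\tau\,w_j$ gives $b\int_{J_w\cap U}\beta_R(\nu)\de\Hn\le\mu(\overline U)+C_b\tau$ for open $U\Subset K'$. Letting $\tau\to0$ and then $b\to f_\infty$, we obtain \eqref{e:dii}.
\end{proof}

\begin{proposition}\label{p:sharp}
In the setting of Section \ref{s:proof}, assume that $\delta_k/\sqrt{\eps_k}\to\kappa\in(0,\kappa_0)$ and that $s_i=1$ for all $i$. Then every cluster point $\mu$ of the energy measures $\mu_k$ in $\Om$ satisfies $\mu\ge\beta(\nu)\Hn\res J$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$ and $T$ with $(T+R+1)^n\le(1+\eta)T^n$. Take $l\ge l_0$ with $\eta^22^l>\kappa^2$. Put $r_k:=2^l\eps_k$ and $\lambda_k:=\delta_k^2/(\eta^2r_k)$, so that $\lambda_k\to\lambda\in(0,1)$. We define $\tilde G_t$ with $\lambda_k$. Let $U\Subset\Om$ be open. Summing the inequality of Lemma \ref{l:meso} over all $x_0$ such that $K$ meets $U$, we get
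\begin{equation}\label{e:sum}
f_\infty\av{\tilde G_{r_k}}_U\le(1+\eta)^2\mu_k(U^{C_Tr_k}).
\end{equation}
We have $\delta_k/\sqrt{\lambda_k}=\eta\sqrt{r_k}$, and $\lambda_k\le1$ for large $k$. So \eqref{e:m3} and \eqref{e:all} give $\av{\tilde N_t}_U\le CM\omega(\eta\sqrt{r_k/t})$ for $t=r_k,2r_k,\dots,h_k$, with $C$ independent of $\eta$, $l$, and $U$. Iterating \eqref{e:sub},
\[
\av{\tilde G_{h_k}}_U\le\av{\tilde G_{r_k}}_{U^{2Rh}}+CM\omega(\eta).
\]
By \eqref{e:orient} and Step 2 of Section \ref{s:proof}, the left-hand side tends to $\av{\Gamma^\lambda_h}_U$. We use \eqref{e:sum} in $U^{2Rh}$, and let $k\to\infty$ and then $h\to0$. By \eqref{e:surf},
\[
f_\infty\int_{J\cap U}\beta_R(\nu)\de\Hn\le(1+\eta)^2\mu(\overline U)+CM\omega(\eta).
\]
We conclude by letting $\eta\to0$ and then $R\to\infty$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:gamma} and \ref{t:tensor}}

\begin{proof}[Proof of Theorem \ref{t:gamma}]
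\textbf{Step 1: the upper bound.} This holds whenever $\delta_\eps\to0$. By Theorem \ref{t:dens}, it suffices to prove $\limsup_\eps\F_{\eps,\delta_\eps}(u,\Om)\le\F(u,\Om)$ for $u\in\mathrm{SBV}(\Om;\R^n)$ with $\nabla u\in L^\infty$ and $\Hn(J_u)<\infty$. Fix $\xi$, and classify the points $x\in\Om\cap(\Om-\eps\xi)$ according to the segment $[x,x+\eps\xi]$.

The points for which it meets $J_u$ have measure at most $\eps\int_{J_u}|\xi\cdot\nu|\de\Hn$. Those for which it meets $\partial\Om$ have measure at most $\eps|\xi|\Hn(\partial\Om)$. The latter measure is in fact $o(\eps)$ by dominated convergence, because almost every slice of $\Om$ is a finite union of intervals with disjoint closures. On these two sets we use $f\le f_\infty$. At almost all other points, $|S^{\delta_\eps}_\eps u|\le C|\xi|^2$. Moreover, $S^{\delta_\eps}_\eps u\to e(u)\xi\cdot\xi$ in measure. Since $f(s)\le Cs$ and $(|\xi|+|\xi|^4)\rho$ is integrable, the claim follows by dominated convergence.

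\smallskip
\noindent\textbf{Step 2: the threshold.} Call $\kappa\in[0,\infty)$ \emph{admissible} if the following holds in every open set: whenever $\eps_k\to0$, $\delta_k/\sqrt{\eps_k}\to\kappa$, and $u_k\to u$ in measure with bounded energy, every cluster point of the energy measures dominates $\mu_u:=\beta(\nu)\Hn\res J_u$. For admissible $\kappa$, the $\Gamma$-liminf inequality follows from \eqref{e:mu} and Remark \ref{r:triv}. By that remark, \eqref{e:mu}, and Proposition \ref{p:sharp}, every $\kappa\in[0,\kappa_0)$ is admissible. By \eqref{e:pleat} with $m=1$, large values are not. Let $\kappa_*\in(0,\infty)$ be the supremum of the admissible values.

Put $\zeta(\tau):=\sup_{s>0}f(\tau^2s)/f(s)$. Then $\zeta(\tau)\le1$ for $\tau\le1$. Also $\zeta(\tau)\to1$ as $\tau\to1$, because $s\mapsto\log f(e^s)$ is uniformly continuous. By \eqref{e:inv},
\begin{equation}\label{e:zeta}
\F_{\eps,\delta/\tau}(\tau u,\cdot)\le\zeta(\tau)\F_{\eps,\delta}(u,\cdot),
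\end{equation}
and the same holds for the energy measures. Hence, if $\kappa'>0$ is admissible, the cluster points corresponding to any $\kappa>0$ dominate $\mu_u/\zeta(\kappa/\kappa')$. Letting $\kappa'\to\kappa_*$, we see that the admissible values are exactly those in $[0,\kappa_*]$. This proves the $\Gamma$-convergence for $\kappa\le\kappa_*$.

\smallskip
\noindent\textbf{Step 3: the converse.} Assume that $\F_{\eps,\delta_\eps}(\cdot,\Om)$ $\Gamma$-converges to $\F(\cdot,\Om)$. Then $\kappa<\infty$ by \eqref{e:pleat}, and we may assume $\kappa>0$. By \eqref{e:zeta}, the liminf inequality in $\Om$ holds along every sequence with $\eps_k\to0$ and $\delta_k/\sqrt{\eps_k}\to\kappa$. By \eqref{e:scal}, it also holds in every set $x+t\Om$. Let $\mu$ be a cluster point as in Step 2, in some open set $\Om'$. Then $\mu(x+t\overline\Om)\ge\mu_u(x+t\Om)$ whenever $x+t\overline\Om\subset\Om'$. We integrate in $x$ against a nonnegative $\phi\in C_c(\Om')$, divide by $|t\Om|=|t\overline\Om|$, and let $t\to0$. This gives $\int\phi\de\mu\ge\int\phi\de\mu_u$. So $\kappa$ is admissible, and $\kappa\le\kappa_*$.
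\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tensor}]
The matrix $\mathcal E_\eps u(x)$ is the image of $\bar S_\eps(x,\cdot)$ under a bounded linear map on $L^2(V)$ which sends $A\xi\cdot\xi$ to $A$. If $u_k\to u$ in measure with bounded energy, \eqref{e:weak} gives $\mathcal E_{\eps_k}u_k\rightharpoonup e(u)$ in $L^2_{loc}(\Om)$. As $Q-\varphi$ is nonnegative and convex, the lower bound follows from Theorem \ref{t:gamma}. For $u$ as in Step 1 above, the bonds meeting $J_u\cup\partial\Om$ have measure $O(\eps)$, and $\bar S_\eps^2\le\eps^{-1/2}$ on them. Hence $\bar S_\eps\to e(u)\xi\cdot\xi$ in $L^2(\Om\times V)$, and $\mathcal E_\eps u\to e(u)$ in $L^2(\Om)$. The upper bound follows by Theorem \ref{t:dens}.
\end{proof}

\subsection{Proof of Theorem \ref{t:local}}

We need one rough rigidity estimate, obtained from \cite{FJM} by Lipschitz truncation. Its error is superlinear in the size of the crack.

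\begin{lemma}\label{l:sbv}
Let $T\ge1$, $K=(-T,T)^n$, $K'=(-T-1,T+1)^n$, and $y\in\mathrm{GSBV}(K';\R^n)$. Put $D:=\int_{K'}\dist^2(\nabla y,SO(n))\de x$ and $H:=\Hn(J_y)$. There is an affine map $g$ with $\nabla g\in SO(n)$ such that
\[
\int_K\big(|y-g|^2+|\nabla y-\nabla g|^2\big)\wedge1\de x\le C_T\big(D+H^{\frac n{n-1}}\wedge H\big).
\]
\end{lemma}

\begin{proof}
We may assume that $D$ and $H$ are small. For a small $\theta=\theta(n)>0$, let $X$ be the set of approximate continuity points $x\in K$ of $y$ such that, for all $t<1$,
\[
\int_{B_t(x)}\dist^2(\nabla y,SO(n))\de z\le t^n,\qquad\Hn(J_y\cap B_t(x))\le\theta t^{n-1}.
\]
Vitali's covering lemma and the inequality $\sum t_i^n\le(\sum t_i^{n-1})^{n/(n-1)}$ give $|K\setminus X|\le C(D+H^{n/(n-1)})$. Let $x\in X$ and $t<1$. We apply the Poincar\'e inequality in $\mathrm{SBV}$ \cite[Theorem 4.14]{AFP} to the truncated components of $y$. If $\theta$ is small, it gives a vector $c_{x,t}$ such that $|y-c_{x,t}|\le Ct$ on $B_t(x)$, outside a set of measure at most $4^{-n}|B_t|$. Comparing the radii $t$ and $t/2$ and summing, we get $|y(x)-c_{x,t}|\le Ct$. Comparing $B_t(x)$ and $B_t(x')$ with $t=|x-x'|$, we get $|y(x)-y(x')|\le C|x-x'|$ for $x,x'\in X$ with $|x-x'|<1$. As $|K\setminus X|$ is small, a chain of points of $X$ extends this to all $x,x'\in X$.

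Let $v$ be a $C$-Lipschitz extension of $y|_X$. Then $\nabla v=\nabla y$ a.e.\ in $X$, so $\int_K\dist^2(\nabla v,SO(n))\de x\le D+C|K\setminus X|$. By \cite[Theorem 3.1]{FJM} and Poincar\'e's inequality, $\|v-g\|_{H^1(K)}^2$ is at most $C_T$ times this integral, for some affine $g$ with $\nabla g\in SO(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
We use the previous results with $f(s)=s\wedge1$, $\rho=\one_{B_1}$, $R=1$, and $\eps_k:=\delta_k^2$. Then $\beta=\beta_1$ is constant on $\mathbb S^{n-1}$. Let $y_k:=\mathrm{id}+\delta_ku_k$ and $F_k:=\nabla y_k$. We may assume that the measures $\I_{\delta_k}(u_k,\cdot)$ converge weakly$^*$ to some $\mu$.

\smallskip
\noindent\textbf{Step 1: compactness.} Let $U\Subset\Om$. We apply Lemma \ref{l:sbv}, with $T=2$, to $\eps_k^{-1}y_k(x_0+\eps_k\,\cdot)$ for $x_0\in\eps_k\Z^n$. For large $k$ we obtain isometries $g_q$, $q\in\QQ_{\eps_k}$, with
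\begin{equation}\label{e:loc}
\sum_{q\cap U\neq\emptyset}\int_{3q}\big(\eps_k^{-2}|y_k-g_q|^2+|F_k-\nabla g_q|^2\big)\wedge1\de x\le C\eps_k,
\end{equation}
where $C$ does not depend on $U$. Since $\eps_kG_{\eps_k}=\frac14(|D_{\eps_k}y_k|^2-|\xi|^2)^2\wedge1$, this implies \eqref{e:M}. So Steps 1--4 of Section \ref{s:proof} apply, and give \eqref{e:conv}.

Let $x$ be a density point of $P_i$ with $\mu(B_t(x))=o(t^{n-1})$. Fix $t$ small, and apply Lemma \ref{l:sbv} to $t^{-1}y_k(x+t\,\cdot)$ with $k$ large. On most of $K$ this map is close both to an orientation-preserving isometry and to the corresponding rescaling of $\mathrm{id}+\delta_ka^i_k$. Hence $s_i=1$, and we may assume $I+\delta_k\nabla a^i_k\in SO(n)$ for all $k$.

\smallskip
\noindent\textbf{Step 2: the bulk term.} Let $d_k:=\dist(F_k,SO(n))$, $E_k:=(F_k^\top F_k-I)/(2\delta_k)$, and $\bar E_k:=E_k\one_{\{d_k\le\sqrt{\delta_k}\}}$. Since $\int d_k^2\le C\delta_k^2$, the sequence $\bar E_k$ is bounded in $L^2$, and $|E_k-\bar E_k|\le C\delta_k^{-3/2}d_k^2\to0$ in $L^1$. By frame indifference and Taylor's formula,
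\begin{equation}\label{e:taylor}
\delta_k^{-2}W(F_k)\ge Q_W(\bar E_k)-o(1)|\bar E_k|^2 .
\end{equation}
The bonds $(x,\xi)\in U\times B_1$ whose segment meets $J_{u_k}$ have measure $O(\eps_k)$. For almost every other bond, $D_{\eps_k}y_k=\int_0^1F_k(x_s)\xi\de s$, where $x_s:=x+s\eps_k\xi$. If $x\in q$, it follows that
\[
0\le\int_0^1E_k(x_s)\xi\cdot\xi\de s-S_{\eps_k}=\frac1{2\delta_k}\int_0^1|F_k(x_s)\xi-D_{\eps_k}y_k|^2\de s\le\frac1{2\delta_k}\int_0^1|F_k(x_s)-\nabla g_q|^2\de s .
\]
We have $|F_k-\nabla g_q|^2\le C(|F_k-\nabla g_q|^2\wedge1)+Cd_k^2$. By \eqref{e:loc}, the last term of the display is therefore $O(\delta_k)$ in $L^1(U\times B_1)$. Thus $\int_0^1\bar E_k(x_s)\xi\cdot\xi\de s-\hat S_{\eps_k}$ tends to zero in measure, and it is bounded in $L^2$. By \eqref{e:weak}, $\bar E_k\rightharpoonup e(u)$. Now \eqref{e:taylor} gives $\mu\ge Q_W(e(u))\mathcal L^n$.

\smallskip
\noindent\textbf{Step 3: the surface term.} Redefine $\tilde G_t:=\lambda S_t^2\wedge t^{-1}$ everywhere, so that \eqref{e:sub} still holds. We claim that, for $\eps=\delta^2$, Lemma \ref{l:meso} holds with the conclusion
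\[
\av{\tilde G_r}_K\le(1+\eta)\,\beta\,\I_\delta(u,K').
\]
The functional $\I_\delta$ scales as in \eqref{e:scal}, so we argue by contradiction as before, with $M_j:=\I_{\delta_j}(u_j,K')$. If $M_j\to0$, Lemma \ref{l:sbv} and \eqref{e:lam} give $\av{\tilde G_1}_K\le C(\delta_j^2+M_j^{1/(n-1)})M_j$, a contradiction. If $M_j\to M_\infty>0$, we repeat Case 2, using Step 1 above in place of Theorem \ref{t:comp}. All $s_i$ equal $1$, so only the values $d_{ii'}\in\{0,1\}$ occur. The functions $w_j=|y_j-g^i_j|\wedge1$ belong to $\mathrm{SBV}(K')$, their gradients are bounded in $L^2$, and $J_{w_j}\subset J_{u_j}$ up to negligible sets. By Ambrosio's theorem \cite[Theorem 4.7]{AFP}, every cluster point of the measures $\I_{\delta_j}(u_j,\cdot)$ dominates $\Hn\res J_w$. This replaces \eqref{e:dii} and proves the claim.

The proof of Proposition \ref{p:sharp}, with $\kappa=1$ and this claim in place of Lemma \ref{l:meso}, now gives $\mu\ge\Hn\res(J_u\cup\partial^*\PP)$. Together with Step 2, this is the asserted lower bound.

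The $\Gamma$-liminf inequality follows by Remark \ref{r:triv}. If $\nabla u\in L^\infty$, then $\delta^{-2}W(I+\delta\nabla u)\to Q_W(e(u))$ uniformly. So the $\Gamma$-limsup inequality follows from Theorem \ref{t:dens}.
\end{proof}

\end{document}
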